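\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\nt}{\noindent}
\newcommand{\PP}{{\bf P}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cI}{{\cal I}}
\newcommand{\cL}{{\cal L}}
\newcommand{\len}{\mathop{\rm length}}

\begin{document}
\begin{center}
{\bf Log Canonical Theta Divisors and the Singularities of\\
Splitting Loci and Brill--Noether Loci}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\nt {\bf 0. Introduction.}
Let $B$ be a smooth complex variety and let $E$ be a vector bundle of rank $k\ge 2$ on $\PP^1\times B$. Suppose that $E$ is {\bf versal}, meaning that the classifying map from $B$ to the stack of bundles on $\PP^1$ is smooth. For $e=(e_1\le\dots\le e_k)$, the {\bf splitting locus} $\Sigma_e\subset B$ is the closure, with reduced structure, of the set where $E_b\cong\cO(e_1)\oplus\dots\oplus\cO(e_k)$.

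The main example comes from a general cover $f:C\to\PP^1$ of degree $k$ and genus $g\ge2$. H.~Larson \cite{L} proved that the bundles $f_*L$ form a versal family over $J={\rm Pic}^d(C)$. Each Brill--Noether locus $W^r_d\subset J$ is a union of splitting loci. For $d\le g-1$ its dimension is
$$\rho_k(g,r,d):=\max_{0\le \ell\le r}\ \bigl\{g-(r+1-\ell)(g-d+r-\ell)-\ell k\bigr\},$$
and it is empty exactly when this number is negative (\cite{P}, \cite{JR}, \cite{L}).

Splitting loci are normal and Cohen--Macaulay by \cite{LLV}. Rationality of their singularities was established by Lin for a restricted class of types:

\medskip

\nt {\bf Theorem:} (\cite{Lin}, Theorem 1) Suppose that $e$ can be cut into two blocks, in each of which the entries differ by at most one. Then $\Sigma_e$ has rational singularities.

\medskip

This leaves out types as simple as $(0,2,4)$. We remove the restriction, and we prove two quantitative results on the way these loci sit in the Jacobian.

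\medskip

\nt {\bf Theorem 1:} Every splitting locus of a versal family has rational singularities.

\medskip

\nt {\bf Theorem 2:} Let $C$ be a general cover of degree $k$, let $d\le g-1$, and suppose $W^r_d\neq\emptyset$. With the determinantal scheme structure on $W^r_d$, the log canonical threshold is
$${\rm lct}(J,W^r_d)=\min\left\{\frac{g-\rho_k(g,s,d)}{s-r+1}\ :\ s\ge r,\ \rho_k(g,s,d)\ge0\right\}.$$

\nt {\bf Theorem 3:} Let $C$ be a general cover of degree $k$, and let $W\subsetneq J$ be any union of splitting loci, with reduced structure. Let $\Theta$ be a theta divisor on $J$. If $M$ is a line bundle such that $M-k\Theta$ is ample, then
$$H^i(J,\cI_W\otimes M)=0\ \mbox{ for all } i>0.$$
Moreover $\cI_W((k+2)\Theta)$ is globally generated.

\medskip

Thus theta functions of level $k+2$ cut out $W$, however large the genus is. To illustrate Theorem 2, the threshold of $W^1_{g-1}$ is $4$ for a general curve of genus $g\ge4$, but it is $3+1/\lfloor (g-1)/3\rfloor$ for a general trigonal curve.

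The method is to add complete flags in the fibers of $E$ over $0$ and $\infty$. The moduli stack of flagged bundles is a $\PP^1$-bundle in many ways, and any two of its points are joined by a chain of fibers. It carries $k$ determinants of cohomology, whose sum has degree one on each of these fibers. This forces the sum to be log canonical, and every proper splitting locus turns out to give a log canonical center.

In \S1 we collect what is needed about singularities of pairs. In \S2 we describe the $\PP^1$-bundles and prove Theorem 1. The log canonical divisor is constructed in \S3, where it is compared with the ideals of minors. Theorems 2 and 3 are deduced in \S4.

\medskip

\nt {\bf Remarks:} Thresholds of $W^r_d$ for Petri general curves were computed by Zhu \cite{Z}. In rank two, splitting loci are modelled on Hankel determinantal varieties, whose singularities and thresholds are treated in \cite{CMSV}. For the loci $W^0_d$ of an arbitrary curve, Pareschi and Popa \cite{PP} have a stronger regularity statement than Theorem 3.

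The strata of \S2 are quotients of Schubert varieties of finite codimension in an affine flag manifold. Kashiwara and Shimozono \cite{KS} proved that those are normal and Cohen--Macaulay, and the induction in \S2 follows a pattern familiar from the theory of Schubert varieties. Kumar and Schwede \cite{KuS} proved that Kac--Moody Richardson varieties are log terminal for a suitable boundary. We expect that Theorem 1 and Proposition 3.2 could also be extracted from their work, though we have not seen this done. The proofs below use neither paper. Lemma 3.1 is an elementary relative of Hwang's product theorem \cite{H}. For a generic matrix, a log canonical sum of minors with the pattern of sizes occurring in Proposition 3.3 was given by Bertram (\cite{B}, Corollary 3.2), who used it to prove vanishing for powers of an ideal sheaf.

Theorem 2 gives the global threshold. At an individual point of $J$ we obtain only a lower bound. We also do not claim that the constant $k$ in Theorem 3 is optimal.

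\bigskip

\nt {\bf \S1. Singularities and Vanishing:}
Let $X$ be a variety and $h:X'\to X$ a resolution. The {\bf non-rational locus} of $X$ is the support of the cone of $\cO_X\to Rh_*\cO_{X'}$. It is closed and independent of $h$. We say $X$ has {\bf rational singularities} if it is empty, and then $X$ is normal.

Now let $X$ be smooth. A prime divisor $G$ on a smooth birational model $X'\to X$ has {\bf log discrepancy} $A(G)=1+{\rm ord}_G(K_{X'/X})$. Its {\bf center} is its image in $X$.

\medskip

\nt {\bf Definitions:} Let $D$ be an effective divisor on $X$.

\medskip

(a) ${\rm Nlc}(X,D)$ is the union of the centers of all $G$ with $A(G)<{\rm ord}_G(D)$. It may be computed on any one log resolution. The pair is {\bf log canonical} if this set is empty.

\medskip

(b) If $(X,D)$ is log canonical, an {\bf lc center} is the center of some $G$ with $A(G)={\rm ord}_G(D)$.

\medskip

(c) For a proper closed subscheme $Z$, ${\rm lct}(X,Z)=\inf_G A(G)/{\rm ord}_G(\cI_Z)$.

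\medskip

The non-rational locus and the non-lc locus commute with smooth pullback. They are therefore defined on algebraic stacks, and may be studied on smooth charts. We will use two known results.

\medskip

\nt {\bf Theorem (Ambro, Fujino):} (\cite{A}; \cite{F}, Theorems 9.1 and 11.1) Let $(X,D)$ be log canonical.

\medskip

(i) The intersection of two lc centers is a union of lc centers.

\medskip

(ii) Suppose $X$ is projective, $Y$ is a reduced union of lc centers, and $L$ is a line bundle with $L-(K_X+D)$ ample. Then $H^i(X,\cI_Y\otimes L)=0$ for $i>0$.

\medskip

\nt {\bf Theorem (Pareschi--Popa):} (\cite{PP}) Let ${\cal F}$ be a coherent sheaf on an abelian variety with $H^i({\cal F}\otimes\alpha)=0$ for all $i>0$ and all $\alpha\in{\rm Pic}^0$. Then ${\cal F}\otimes L$ is globally generated for every ample line bundle $L$.

\bigskip

\nt {\bf \S2. Flagged Bundles (and Proof of Theorem 1):}
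A {\bf flagged bundle} is a collection of rank $k$ bundles $E_{a,b}$ on $\PP^1$, for $a,b\in{\bf Z}$, all identified away from $0$ and $\infty$, such that:

\medskip

(1) $E_{a-1,b}\subset E_{a,b}$ with quotient of length one supported at $0$,

\medskip

(2) $E_{a,b-1}\subset E_{a,b}$ with quotient of length one supported at $\infty$,

\medskip

(3) $E_{a+k,b}=E_{a,b}([0])$, \ $E_{a,b+k}=E_{a,b}([\infty])$, \ and $\chi(E_{a,b})=a+b$.

\medskip

\nt Let $\cP$ be the stack of flagged bundles. For any fixed $(a,b)$, a flagged bundle is the same thing as the bundle $E_{a,b}$ with complete flags in its fibers over $0$ and $\infty$. In particular $\cP$ is smooth. Given a versal family $E$ of Euler characteristic $\chi$, put
$$\pi:\widetilde B={\rm Fl}(E|_0)\times_B{\rm Fl}(E|_\infty)\longrightarrow B .$$
Setting $E_{0,\chi}=E$ defines a smooth map $\widetilde B\to\cP$.

Let $\widetilde S_k$ be the group of permutations $w$ of ${\bf Z}$ with $w(i+k)=w(i)+k$ and $\sum_{i=1}^k(w(i)-i)=0$. It is a Coxeter group, generated by the periodic transpositions $s_a=(a\ \ a+1)$ for $a\in{\bf Z}/k$. Its length function satisfies $l(ws_a)=l(w)+1$ if $w(a)<w(a+1)$, and $l(ws_a)=l(w)-1$ otherwise.

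By the Birkhoff decomposition (see \cite{PS}, Chapter 8), flagged bundles are classified by $\widetilde S_k$ as follows. Let $z$ be the coordinate on $\PP^1$. For the bundle of type $w$, the sections over $\PP^1-\{0,\infty\}$ have a basis $\{x_i\}_{i\in{\bf Z}}$ with $zx_i=x_{i-k}$. The sheaf $E_{a,b}$ is generated near $0$ by the $x_i$ with $i\le a$, and near $\infty$ by the $x_i$ with $w(i)>-b$. Thus
$$h^0(E_{a,b})=\#\{i\le a\ :\ w(i)>-b\}.\eqno(*)$$
The classification is the same over every algebraically closed extension of ${\bf C}$, so the points of $\cP$ are exactly the elements of $\widetilde S_k$. Let $X_w$ be the reduced closure of the point $w$. Every integral closed substack of $\cP$ is one of the $X_w$.

Forgetting the bundles whose first index is congruent to $a$ modulo $k$ gives a $\PP^1$-bundle
$$\pi_a:\cP\to\cP_a$$
over a smooth stack. Its fiber is the set of lines in $E_{a+1,b}/E_{a-1,b}$.

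\medskip

\nt {\bf Lemma 2.1:} Suppose $l(ws_a)>l(w)$, and let $Z\subset\cP_a$ be the closure of $\pi_a(w)$.

\medskip

(a) The fiber of $\pi_a$ through $w$ has one point of type $ws_a$. All of its other points have type $w$.

\medskip

(b) $X_w=\pi_a^{-1}(Z)$, and $X_{ws_a}$ is a divisor in $X_w$ which maps birationally onto $Z$.

\medskip

{\bf Proof:} The fiber is the set of lines in the span of $x_a$ and $x_{a+1}$. The line of $x_{a+1}$ gives type $ws_a$. Consider the substitution $x_i\mapsto x_i+tx_{i+1}$ for $i\equiv a$. It preserves the lattices at $\infty$, since $w(a)<w(a+1)$, and it preserves the lattices at $0$ of index $\not\equiv a$. So the line of $x_a+tx_{a+1}$ gives type $w$, which proves (a). Now $\pi_a^{-1}(Z)$ is integral, and by (a) its generic point is $w$, while $ws_a$ is a section over the generic point of $Z$. This is (b).

\medskip

It follows by induction that $X_1=\cP$ and that $X_w$ has codimension $l(w)$. Exchanging $0$ and $\infty$ gives a second set of $\PP^1$-bundles, for which the lemma holds with $s_aw$ in place of $ws_a$.

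\medskip

\nt {\bf Proposition 2.2:} Each $X_w$ has rational singularities.

\medskip

{\bf Proof:} We use induction on $l(w)$, starting with the smooth stack $X_1$. Suppose that $w\ne1$ and that the non-rational locus $N$ of $X_w$ is not empty. Let $X_u$ be an irreducible component of $N$. Then $u\neq1$, so $l(us_a)<l(u)$ for some $a$. As $X_{us_a}$ strictly contains $X_u$, the point $us_a$ is not in $N$. By Lemma 2.1(a), the fiber of $\pi_a$ through $u$ meets $N$ in exactly one point.

If $l(ws_a)>l(w)$, then $X_w$ is a $\PP^1$-bundle over its image under $\pi_a$. Then $N$ is a union of fibers, which we have just excluded.

So $l(ws_a)<l(w)$. Now $X_{ws_a}=\pi_a^{-1}(Z)$ has rational singularities by induction, and hence so does $Z$. Replace $Z$ by an irreducible smooth chart having a closed point $y$ over $\pi_a(u)$. By Lemma 2.1(b), $X_w$ becomes a closed subvariety $X$ of a $\PP^1$-bundle $P\to Z$, and the projection $q:X\to Z$ is birational. Since $N\cap q^{-1}(y)$ is one point, we may shrink $Z$ around $y$ so that $N$ is finite over $Z$.

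We have $q_*\cO_X=\cO_Z$ because $Z$ is normal. The fibers of $P$ are curves, so $R^1q_*\cO_X$ is a quotient of the first direct image of $\cO_P$, which is zero. Thus $Rq_*\cO_X=\cO_Z$. A resolution $h:X'\to X$ is also a resolution of $Z$, so $R(qh)_*\cO_{X'}=\cO_Z$. The cone $Q$ of $\cO_X\to Rh_*\cO_{X'}$ therefore satisfies $Rq_*Q=0$.

But the cohomology sheaves of $Q$ are supported on $N$, which is finite over $Z$. They have no higher direct images, so their direct images vanish, and so they vanish themselves. This contradicts $N\neq\emptyset$.

\medskip

{\bf Proof of Theorem 1:} The closure of a splitting type in the stack of bundles is integral. Its preimage in $\cP$ is a bundle of products of flag varieties over it, so it is also integral, and equals some $X_w$. Hence $\pi^{-1}(\Sigma_e)$ is smooth over $X_w$, and has rational singularities. It is also smooth and surjective over $\Sigma_e$, so $\Sigma_e$ has rational singularities.

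\bigskip

\nt {\bf \S3. Universal Theta Divisors:}
Each $E_{a,-a}$ has Euler characteristic zero, and by $(*)$ it has no sections when $w=1$. Its determinant of cohomology therefore defines an effective Cartier divisor
$$\Theta_a=\{h^0(E_{a,-a})>0\}\subset\cP .$$
Multiplication by $z$ shows that $\Theta_a$ depends only on $a$ modulo $k$. Put
$$D=\sum_{a\in{\bf Z}/k}\Theta_a .$$

We need the shape of $D$ relative to $\pi_a$. If $c\not\equiv a$, then $\Theta_c$ is pulled back from $\cP_a$. On a small affine chart $Y$ of $\cP_a$, the cohomology of $E_{a+1,-a}$ is computed by a complex $\cO^{m+1}\to\cO^m$. On $Y\times\PP^1$, the bundle $E_{a,-a}$ is the kernel of the map from $E_{a+1,-a}$ to the tautological quotient $\cO(1)$ of $E_{a+1,-a}/E_{a-1,-a}$. So its cohomology is computed by $\cO^{m+1}\to\cO^m\oplus\cO(1)$, whose determinant is a section of $\cO(1)$. Thus $D$ has an equation
$$t_0f_0+t_1f_1=0,$$
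where $t_0,t_1$ are coordinates on the fiber and $f_0,f_1$ are functions on $Y$. In particular $D$ has degree one on the fibers. The same holds for the $\PP^1$-bundles at $\infty$.

\medskip

\nt {\bf Lemma 3.1:} Let $f_0,f_1$ be functions, not both zero, on a smooth variety $Y$, and let $D={\rm div}(t_0f_0+t_1f_1)$. Then ${\rm Nlc}(Y\times\PP^1,D)$ is a union of fibers of $Y\times\PP^1\to Y$.

\medskip

{\bf Proof:} Let $Y'\to Y$ be a log resolution of the ideal $(f_0,f_1)$, with $(f_0,f_1)\cO_{Y'}=\cO(-F)$. The pullback of $D$ to $Y'\times\PP^1$ is $F\times\PP^1+S$, where $S$ is a section of $Y'\times\PP^1\to Y'$. So this is a log resolution of the pair. The component $S$ has coefficient one, and every other divisor to be considered has the form $G\times\PP^1$.

\medskip

\nt {\bf Proposition 3.2:} The pair $(\cP,D)$ is log canonical. On any smooth chart, every component of every $X_w$ with $w\ne1$ is an lc center.

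\medskip

{\bf Proof:} If $w\in{\rm Nlc}(\cP,D)$, then $ws_a\in{\rm Nlc}(\cP,D)$ for every $a$, by Lemmas 3.1 and 2.1(a). The $s_a$ generate $\widetilde S_k$, so this would put $1$ in ${\rm Nlc}(\cP,D)$. But $1\notin D$. This proves the first statement.

For the second we use induction on $l(w)$. By $(*)$, the divisor $X_{s_a}$ lies in $D$. Its coefficient must be one, so its components are lc centers.

Suppose $l(w)\ge2$, and take a reduced word for $w$ with first letter $s'$ and last letter $s$. Then $ws$ and $s'w$ have length $l(w)-1$. They are different, because left multiplication by $s'$ shortens the first and lengthens the second. Both $X_{ws}$ and $X_{s'w}$ contain $X_w$ as a divisor. So on a chart, each component of $X_w$ is a component of the intersection of two lc centers. By part (i) of the theorem of Ambro and Fujino, it is an lc center.

\medskip

Now let $E$ be a versal family over $B$ with $\chi=-\delta\le0$. The general member is balanced, and so has no sections. Locally on $B$ the cohomology of $E$ is computed by a generically injective matrix
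$$\phi:\cO^m\to\cO^{m+\delta}.$$
The minors of size $m-j+1$ generate the ideal $I_j$ defining the locus $\{h^0\ge j\}$.

Let $G$ be a prime divisor over $B$, with valuation ring $R$, uniformizer $t$ and fraction field $K$. Let $t^{\lambda_1},t^{\lambda_2},\dots$ be the elementary divisors of $\phi$ over $R$, with $\lambda_1\ge\lambda_2\ge\dots$ and $\lambda_i=0$ for $i>m$. Write $x_+=\max(x,0)$. Then for $r\ge0$,
$${\rm ord}_G(I_{r+1})=\sum_{i>r}\lambda_i=\sum_{j\ge1}(j-r)_+(\lambda_j-\lambda_{j+1}).\eqno(**)$$
Finally, set
$$c(j)=\min_{0\le\ell\le j-1}\ \bigl\{(j-\ell)(j-\ell+\delta)+\ell k\bigr\}.$$

\nt {\bf Proposition 3.3:} For every prime divisor $G$ over $B$,
$$A(G)\ \ge\ \sum_{j\ge1}c(j)\,(\lambda_j-\lambda_{j+1}).$$

{\bf Proof:} Pull $G$ back to a divisor over $\widetilde B$. This changes neither $A(G)$ nor the $\lambda_i$, and we keep the notation $G,R,K$. We now have a flagged bundle on $\PP^1_R$ with $E=E_{0,-\delta}$. For a bundle $F$ on $\PP^1_R$, put
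$$T(F)=H^0(\PP^1_R,\,F\otimes_RK/R).$$
Computing with a two-term complex gives $T(E)\cong\bigoplus_i R/t^{\lambda_i}$ and $\len T(E_{a,-a})={\rm ord}_G(\Theta_a)$. So Proposition 3.2 says that
$$A(G)\ \ge\ \sum_a\len T(E_{a,-a}),$$
where $a$ runs over any $k$ consecutive integers. Note that an inclusion $F'\subset F$ with $R$-flat quotient induces an inclusion $T(F')\subset T(F)$. There are two cases.

\medskip

{\it Case 1: $k>\delta$.} Put $m_a=(-a)_++(a-\delta)_+$. This is $0$ for $\delta+1$ values of $a$, and takes each positive value twice. The bundle
$$F=E_{\min(a,0),\,\min(-a,-\delta)}$$
lies in both $E$ and $E_{a,-a}$, and $E/F$ is a free $R$-module of rank $m_a$. Hence $T(E)/T(F)$ embeds in $(K/R)^{m_a}$, and is generated by at most $m_a$ elements. Being a quotient of $T(E)$, it has length at most $\lambda_1+\dots+\lambda_{m_a}$. Therefore
$$\len T(E_{a,-a})\ \ge\ \sum_{i>m_a}\lambda_i=\sum_j(j-m_a)_+(\lambda_j-\lambda_{j+1}).$$
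Choose $k$ consecutive values of $a$ for which the $m_a$ are smallest, and let $\mu$ be the largest $m_a$ that occurs. Every $a$ with $m_a<\mu$ has been chosen, so
$$\sum_a(j-m_a)_+=\begin{cases} j(j+\delta)&\mbox{if } j\le \mu,\\ \mu(\mu+\delta)+(j-\mu)k&\mbox{if } j>\mu.\end{cases}$$
The first expression is the term $\ell=0$ in the definition of $c(j)$. The second is the term $\ell=j-\mu$ if $\mu\ge1$. If $\mu=0$, then $k=\delta+1$ and the second equals the term $\ell=j-1$. In all cases the sum is at least $c(j)$, as required.

\medskip

{\it Case 2: $k\le\delta$.} We claim that for $n\ge0$,
$$\len T(E\otimes\cO(n))\ \ge\ \len T(E)+n\lambda_1 .$$
We may assume $\lambda_1>0$. Choose $\sigma\in T(E)$ with annihilator $(t^{\lambda_1})$. Then $t^{\lambda_1-1}\sigma$ is a nonzero section on the closed fiber, so it is nonzero at some point $p\in\PP^1({\bf C})$. Multiply $\sigma$ by a form of degree $n\ge1$ which does not vanish at $p$. This gives an element of $T(E\otimes\cO(n))$ whose value at $p$ has annihilator $(t^{\lambda_1})$. The kernel of evaluation at $p$ is $T(E\otimes\cO(n-1))$, so the claim follows by induction.

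Take $a=0,\dots,k-1$. Then $E_{a,-a}$ contains $E(n_a[\infty])$, where $n_a=\lfloor(\delta-a)/k\rfloor\ge0$, and $\sum_a n_a=\delta-k+1$. So
$$A(G)\ \ge\ k\sum_i\lambda_i+(\delta-k+1)\lambda_1=\sum_j\bigl(1+\delta+(j-1)k\bigr)(\lambda_j-\lambda_{j+1}).$$
The coefficient here is the term $\ell=j-1$ in the definition of $c(j)$. This finishes the proof.

\bigskip

\nt {\bf \S4. Curves.}
Let $f:C\to\PP^1$ be a general cover of degree $k$, with $0$ and $\infty$ chosen outside the branch locus. Let $\cL$ be a Poincar\'e bundle on $C\times J$, normalized so that its restrictions $\cL_x$ to $\{x\}\times J$ are numerically trivial. Put $E=(f\times1)_*\cL$. This family is versal by \cite{L}, and its members have Euler characteristic $d-g+1$.

\medskip

{\bf Proof of Theorem 2:} Here $\delta=g-1-d$. The ideal of $W^r_d$ is $I_{r+1}$, and
$$c(j)=g-\rho_k(g,j-1,d).$$
By the dimension theorem quoted in the introduction, $W^{j-1}_d$ is nonempty exactly when $c(j)\le g$, and its codimension is then $c(j)$. The minimum in the statement is
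$$\tau=\min\{c(j)/(j-r)\ :\ j>r,\ c(j)\le g\}.$$

Let $G$ be a prime divisor over $J$. If $\lambda_j>0$, the center of $G$ lies in $W^{j-1}_d$, so $c(j)\le g$. Thus $c(j)\ge\tau(j-r)_+$ whenever $\lambda_j\neq\lambda_{j+1}$. Proposition 3.3 and $(**)$ give $A(G)\ge\tau\cdot{\rm ord}_G(I_{r+1})$. Hence the threshold is at least $\tau$.

Conversely, let $j$ attain the minimum. Take a component of $W_d^{j-1}$ of codimension $c(j)$, and let $G$ be the exceptional divisor of the blow-up of its generic point. Then $A(G)=c(j)$ and $\lambda_j\ge1$, so ${\rm ord}_G(I_{r+1})\ge j-r$. Hence the threshold is at most $\tau$.

\medskip

\nt {\bf Remark:} If the center of $G$ contains the point $L$, then $\lambda_j=0$ for $j>h^0(L)$. So the threshold of $W^r_d$ at $L$ is at least the minimum of $c(j)/(j-r)$ over $r<j\le h^0(L)$.

\medskip

For Theorem 3 we allow any $d$. Let $\pi:\widetilde J\to J$ be the bundle of pairs of flags, and write $D$ also for its pullback to $\widetilde J$. Let $\Lambda$ be the sum of the determinants of the $2(k-1)$ tautological quotient bundles of $E|_0$ and $E|_\infty$. It is $\pi$-ample. It is also nef, because $E|_0$ and $E|_\infty$ are direct sums of the numerically trivial line bundles $\cL_x$.

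\medskip

\nt {\bf Lemma 4.1:} $K_{\widetilde J}\equiv-2\Lambda$ and $D\equiv k\pi^*\Theta+\Lambda$.

\medskip

{\bf Proof:} Let $V$ be the space of numerical classes spanned by the graded pieces of the two flags. The $k$ pieces of each flag add up to zero, so $\dim V\le2(k-1)$. The fibers of $\pi$ contain $2(k-1)$ families of lines, each obtained by moving one step of one flag. The determinants of the tautological quotients lie in $V$ and are dual to these lines. So a class in $V$ is determined by its degrees on the lines, and $\Lambda$ is the class with all degrees one.

Since $K_J$ is trivial, $K_{\widetilde J}$ lies in $V$, and its degrees are all $-2$. With our normalization, the inverse determinant of the cohomology of $\cL$ is numerically $\Theta$ (\cite{ACGH}, Chapter VII). Each $E_{a,-a}$ is obtained from $E$ by a sequence of elementary modifications, each changing the determinant of cohomology by a graded piece of a flag. So $\Theta_a-\pi^*\Theta\in V$, and $D-k\pi^*\Theta\in V$. The lines are fibers of the $\PP^1$-bundles of \S2, on which $D$ has degree one by \S3. Hence $D-k\pi^*\Theta\equiv\Lambda$.

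\medskip

{\bf Proof of Theorem 3:} As in the proof of Theorem 1, the preimage in $\widetilde J$ of each splitting locus in $W$ is the pullback of some $X_w$, and $w\neq1$ because $W\ne J$. By Proposition 3.2, $(\widetilde J,D)$ is log canonical and $\pi^{-1}(W)$ is a reduced union of lc centers. By Lemma 4.1,
$$\pi^*M-(K_{\widetilde J}+D)\ \equiv\ \pi^*(M-k\Theta)+\Lambda .$$
For small $\epsilon>0$ this is the sum of the ample class $\pi^*(M-k\Theta)+\epsilon\Lambda$ and the nef class $(1-\epsilon)\Lambda$. So it is ample, and part (ii) of the theorem of Ambro and Fujino gives
$$H^i(\widetilde J,\cI_{\pi^{-1}(W)}\otimes\pi^*M)=0\ \mbox{ for } i>0 .$$
Since $\pi$ is smooth, $\cI_{\pi^{-1}(W)}=\pi^*\cI_W$. Since its fibers are products of flag varieties, $R\pi_*\cO_{\widetilde J}=\cO_J$. The projection formula now gives $H^i(J,\cI_W\otimes M)=0$ for $i>0$.

This applies to $M=\cO((k+1)\Theta)\otimes\alpha$ for every $\alpha\in{\rm Pic}^0(J)$. By the theorem of Pareschi and Popa, $\cI_W((k+2)\Theta)$ is globally generated.

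\end{document}
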